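\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\M}{\mathcal M}
\newcommand{\Mh}{\widehat{\mathcal M}}
\newcommand{\LL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Laws of black hole thermodynamics with a fluctuating Noether charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized second law is established for the exact von Neumann entropy of the gravitational crossed-product algebra outside a cut of a Killing horizon, without assuming that the wavefunction of the horizon's Noether charge varies slowly. It holds between arbitrary cuts, for every state of the fields and with no correction term, whenever the probability density of the charge is a mixture of translates of $1/(\pi\cosh x)$. The same is true of the R\'enyi entropies of order at most two. For symmetric densities the condition is also necessary. In particular, the law fails for Gaussian wavefunctions of every width. This answers a question left open by Faulkner and Speranza, and the semiclassical second law is recovered as a limit.
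\end{abstract}

\maketitle

\section{Introduction}
The generalized second law (GSL) asserts that the entropy of a black hole added to the entropy of its surroundings never decreases \cite{Bek,Haw}. In a diffeomorphism-invariant theory the first contribution is the Noether charge entropy $S_\text{NC}$ \cite{Wald}, and the second is the von Neumann entropy $S_\text{vN}$ of the exterior fields. If their sum measures missing information, its growth should follow from general properties of quantum states.

Arderucio-Costa \cite{AC} pursued this idea in a semiclassical Hamiltonian formalism. He obtained a first law for $S_\text{NC}+S_\text{vN}$, and a GSL that compares two stationary eras for linear perturbations of an equilibrium state. For weakly perturbed Killing horizons, Wall \cite{Wall} treated arbitrary cuts and rapidly changing fields. Both arguments rest on the monotonicity of relative entropy, an approach going back to Sorkin \cite{Sorkin}, and both treat the Noether charge as a number.

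When the charge is quantized, the exterior observables form a crossed-product algebra with an entropy of its own, defined without a cutoff \cite{Witten,CPW,JSS,KLS}. That entropy reduces to $S_\text{NC}+S_\text{vN}$, up to a constant, when the wavefunction of the charge varies slowly. Faulkner and Speranza \cite{FS} proved the GSL between arbitrary cuts in this limit. They also computed corrections to the limit, and left open whether the exact entropy is monotonic.

Here we show that the answer depends on the shape of the wavefunction, and we determine it completely for symmetric charge distributions. Section II fixes the hypotheses and obtains the first law together with its second-order term. Section III proves the exact GSL for a class of wavefunctions, by expressing the entropy through Uhlmann's fidelity. It then uses the second-order term of the first law to prove a converse. Appendix A states the known facts about crossed products that we use, and appendix B proves a trace identity.

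\section{Entropy outside a horizon cut and the first law}

We consider quantum fields on a stationary black hole with a bifurcate Killing horizon of surface gravity $\kappa$, and we set $\hbar=1$. We adopt the model of ref.~\cite{FS}, which is derived there from the gravitational constraints at leading order in Newton's constant $G_N$. For our purposes it consists of three hypotheses.

(\emph{i}) The field observables outside a cut $C$ of the horizon form a von Neumann algebra $\M_C$ on a Hilbert space $\mathcal H$. If $C_2$ lies nowhere to the past of $C_1$, then $\M_{C_2}\subset\M_{C_1}$. A unit vector $\Omega$, the vacuum, is cyclic and separating for all these algebras. We write $\omega$ for its state, and $e^{-K_C}$ and $J_C$ for its modular operator and conjugation.

(\emph{ii}) The perturbation of the late-time Noether charge entropy is the position operator $x$ on $L^2(\mathbb R)$, with $p=-\ui\,\ud/\ud x$. The gauge-invariant observables outside $C$ form the algebra
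\begin{equation}
\Mh_C=\{\hat a=e^{-\ui pK_C}a\,e^{\ui pK_C},\ e^{\ui tx}\}'',
\label{alg}
\end{equation}
with $a\in\M_C$ and $t\in\mathbb R$. Its trace $\tau_C$ is normalized in the same way on every cut, by $\tau_C(g(x))=\int e^xg(x)\,\ud x$.

(\emph{iii}) The fields are in an arbitrary normal state $\phi$, and the charge is in a pure state with wavefunction $f$. The probability density $w=|f|^2$ is bounded and has $\int|x|w\,\ud x<\infty$. We call $\hat\phi$ the restriction of $\phi\otimes|f\rangle\langle f|$ to $\Mh_C$.

In general relativity $x$ is the perturbation of $A/4G_N$, denoted $-\hat q$ in ref.~\cite{FS}. Higher-curvature theories are discussed in ref.~\cite{Ali}. The Lagrangian plays no further role below. We drop the label $C$ while a single cut is considered.

The density matrix of $\hat\phi$ and its entropy are
\begin{equation}
\rho=f(x)\,h_\phi\,\overline{f(x)},\qquad S=-\tau(\rho\log\rho),
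\label{rho}
\end{equation}
where $h_\phi$ is the Haagerup density of $\phi$, reviewed in appendix A. The phase of $f$ is a unitary in $\Mh$ and does not affect the spectrum of $\rho$, so we take $f=\sqrt w$. For the vacuum $h_\omega=e^{-x}$, and the density matrix and entropy are
\begin{equation}
u(x)=e^{-x}w(x),\qquad S_w=\int w\,(x-\log w)\,\ud x.
\end{equation}
The integral converges absolutely by (\emph{iii}). If $w$ vanishes on a set of positive measure, we compress all operators in the rest of this section to the support of $u$, which contains that of $\rho$.

Left multiplication by $u$ and right multiplication by $\rho$ commute on $L^2(\Mh,\tau)$. Let $(s,r)$ be distributed according to their joint spectral measure in the vector $\rho^{1/2}$, as in ref.~\cite{NS}. Then $S=\langle-\log r\rangle$, the relative entropy is $S(\hat\phi|\hat\omega)=\langle\log r-\log s\rangle$, and $\langle s/r\rangle\le1$. Since $x$ has density $w$ in the state $\hat\phi$, we also have $\langle-\log s\rangle=S_w$. The inequality $-\log r\le s/r-\log s$ shows that $S$ is well defined in $[-\infty,\infty)$, and
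\begin{equation}
S=S_w-S(\hat\phi|\hat\omega).
\label{Srel}
\end{equation}

For the first law we perturb the vacuum. Let $b'$ be a self-adjoint element of the commutant $\M'$ with $\langle\Omega|b'\Omega\rangle=0$. For small $\epsilon$ the vector $(1+\epsilon b')^{1/2}\Omega$ defines the state
\begin{equation}
\phi_\epsilon(a)=\langle\Omega|a(1+\epsilon b')\Omega\rangle.
\label{pert}
\end{equation}
With $b=Jb'J\in\M$, eq.~(\ref{RN}) gives its density matrix as $u^{1/2}(1+\epsilon\hat b)u^{1/2}$.

We expand the relative entropy by means of Kosaki's variational formula \cite{Kosaki}, in the form\footnote{Let $\Delta$ be the relative modular operator. The infimum of $\hat\phi(Y^\dagger Y)+t^{-1}\hat\omega(XX^\dagger)$ over $X+Y=1$ is the expectation value of $\Delta/(t+\Delta)$. Substituting $Y=(1+t)^{-1}-z$ and using $-\log\Delta=\int_0^\infty[(1+t)^{-1}-\Delta/(t+\Delta)]\,\ud t/t$ gives eq.~(\ref{kos}).}
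\begin{multline}
S(\hat\phi|\hat\omega)=\int_0^\infty\frac{\ud t}{t}\sup_{z\in\Mh}\Big\{\frac{2\re(\hat\phi-\hat\omega)(z)}{1+t}\\
-\hat\phi(z^\dagger z)-\frac1t\hat\omega(zz^\dagger)\Big\}.
\label{kos}
\end{multline}
The state $\hat\phi_\epsilon$ lies between $(1\mp|\epsilon|\|b\|)\hat\omega$. Replacing $\hat\phi_\epsilon(z^\dagger z)$ by $\hat\omega(z^\dagger z)$ therefore changes the supremum by a factor $1+O(\epsilon)$, uniformly in $t$.

Let $\hat\Delta$ be the modular operator of $\hat\omega$ on $L^2(\Mh,\tau)$, so that $\hat\Delta^{\ui t}X=u^{\ui t}Xu^{-\ui t}$. Put $\xi=zu^{1/2}$ and $Z=u^{1/4}\hat bu^{1/4}$. After the replacement, the braces in eq.~(\ref{kos}) become
\[
\frac{2\epsilon}{1+t}\re\langle\hat\Delta^{1/4}Z|\xi\rangle-\|\xi\|^2-\frac1t\|\hat\Delta^{1/2}\xi\|^2 .
\]
The vectors $\xi$ form a core for $\hat\Delta^{1/2}$. Maximizing and integrating over $t$ gives $\epsilon^2\langle Z|j(\hat\Delta)Z\rangle$, with
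\[
j(y)=\int_0^\infty\frac{\sqrt y\,\ud t}{(1+t)^2(t+y)}.
\]
Because $Z=Z^\dagger$, its spectral measure for $\hat\Delta$ is invariant under $y\to1/y$. Only the symmetric part of $j$ contributes, and
\[
j(y)+j(1/y)=\frac{\sqrt y\log y}{y-1}=\int_{\mathbb R}\beta(t)\,y^{\ui t}\,\ud t,
\]
where $\beta(t)=\pi/(2\cosh^2\pi t)$. The remaining factor,
\[
\langle Z|\hat\Delta^{\ui t}Z\rangle=\tau\big(u^{1/2-\ui t}\,\hat b\,u^{1/2+\ui t}\,\hat b\big),
\]
is evaluated by eq.~(\ref{twopt}). We find $\frac12\epsilon^2\langle b\Omega|e^{-K/2}\Gamma(K)b\Omega\rangle$, where
\begin{equation}
\begin{gathered}
\Gamma(\nu)=\int\ud t\,\beta(t)\int\ud x\,\overline{f_t(x)}\,f_t(x+\nu),\\
f_t=w^{1/2}u^{\ui t}.
\end{gathered}
\label{Gamma}
\end{equation}
Since $b'\Omega=e^{-K/2}b\Omega$, the entropy of the perturbed state is
\begin{equation}
\begin{gathered}
S=S_w-\frac{\epsilon^2}{2}\langle b'\Omega|R(K)\,b'\Omega\rangle+O(\epsilon^3),\\
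R(\nu)=e^{\nu/2}\Gamma(\nu).
\end{gathered}
\label{second}
\end{equation}

The function $\Gamma$ is continuous. Doing the $t$ integral first gives
\[
\Gamma(\nu)=\int\sqrt{w(x)w(x+\nu)}\;\frac{d/2}{\sinh(d/2)}\,\ud x,
\]
with $d=\log[u(x+\nu)/u(x)]$. Thus $\Gamma$ is even and $0\le\Gamma\le\Gamma(0)=1$.

When all matter eventually falls into the black hole, the classical first law identifies $\kappa x/2\pi$ with the perturbation of the canonical Killing energy $\mathcal E$. Translating $w$ changes $S_w$ and $\langle x\rangle$ by the same amount, and eq.~(\ref{second}) has no term linear in $\epsilon$. Under the two variations combined,
\begin{equation}
\frac{\kappa}{2\pi}\,\delta S=\delta\langle\mathcal E\rangle .
\label{first}
\end{equation}
This is the first law of ref.~\cite{AC}, with $S$ in the place of $S_\text{NC}+S_\text{vN}$. It holds for every $w$. The shape of the wavefunction first matters in the quadratic term of eq.~(\ref{second}).

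\section{Generalized second law}

The dressing in eq.~(\ref{alg}) depends on the cut, so $\Mh_{C_2}$ is in general not a subalgebra of $\Mh_{C_1}$. The monotonicity of relative entropy therefore does not apply to eq.~(\ref{Srel}). This is the obstacle met in ref.~\cite{FS}. We avoid it by computing $S$ from quantities defined on the undressed algebras, which are nested.

We call $w$ \emph{admissible} if there is a probability measure $\mu$ on $\mathbb R$ such that
\begin{equation}
w(x)=\int\frac{\ud\mu(c)}{\pi\cosh(x-c)}.
\label{adm}
\end{equation}
Equivalently, $w$ extends analytically to the strip
\[
\Sigma=\{z:\ |\im z|<\pi/2\}
\]
and has positive real part there. One direction follows from $\re\cosh z>0$ on $\Sigma$. For the other, $W(h)=w(-\log h)$ maps the right half-plane into itself and is real for $h>0$. Its Herglotz representation \cite{Donoghue} is
\[
W(h)=\lambda h+\int_{[0,\infty)}\frac{h\,\ud\varrho(r)}{h^2+r^2},
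\]
with $\lambda\ge0$ and $\varrho$ a positive measure. The normalization $\int_0^\infty W\,\ud h/h=1$ forces $\lambda=0$ and $\varrho(\{0\})=0$. Setting $r=e^{-c}$ gives eq.~(\ref{adm}).

For a positive $\tau$-measurable operator $X$, define $\LL(X)=\tau(\log(1+X))$. Appendix B shows that
\begin{equation}
\LL(T^\dagger T)=\LL(TT^\dagger),
\label{flip}
\end{equation}
and that, for $X,Y\ge0$ with $\LL(X+Y)<\infty$,
\begin{multline}
\LL(X+Y)-\LL(X)\\=\LL\big((1+X)^{-1/2}\,Y\,(1+X)^{-1/2}\big).
\label{chain}
\end{multline}

The fidelity $F(\zeta,\eta)$ of two positive normal functionals is the supremum of $|\langle\xi_\zeta|\xi_\eta\rangle|$ over all pairs of vectors representing them in a common representation \cite{Uhlmann}. A pair that represents them on an algebra also does so on any subalgebra, so $F$ cannot decrease under restriction. By eqs.~(\ref{tail}) and (\ref{fid}), the spectral projection of $|h_\zeta^{1/2}h_\eta^{1/2}|$ onto $(r,\infty)$ has trace $F(\zeta,\eta)/r$. Hence
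\begin{multline}
\LL\big(h_\eta^{1/2}h_\zeta h_\eta^{1/2}\big)=\int_0^\infty\frac{2r}{1+r^2}\,\frac{F(\zeta,\eta)}{r}\,\ud r\\
=\pi F(\zeta,\eta).
\label{LF}
\end{multline}

Suppose first that $\mu$ consists of $n$ atoms $c_j$ with weights $\mu_j$. Let $v\in\mathbb C^n$ be the unit vector with entries $\sqrt{\mu_j}$, and let $m=\operatorname{diag}(e^{c_j})$. On $\M\otimes M_n(\mathbb C)$ introduce the functionals
\[
\zeta=\phi\otimes\langle v|\cdot|v\rangle,\qquad\eta=\omega\otimes\Tr(m\,\cdot\,).
\]
Their Haagerup densities are $h_\zeta=h_\phi\otimes|v\rangle\langle v|$ and $h_\eta=e^{-x}\otimes m$. Equation~(\ref{adm}) then says that
\begin{equation}
\Big\langle v\Big|\frac{h_\eta}{1+h_\eta^2}\Big|v\Big\rangle=\frac\pi2\,w(x).
\label{realize}
\end{equation}

Fix $t>0$, put $s=2/(\pi t)$, and apply eq.~(\ref{chain}) to
\[
X=h_\eta^2,\qquad Y=s\,h_\eta^{1/2}h_\zeta h_\eta^{1/2}.
\]
We have $X+Y=h_\eta^{1/2}h_{\eta+s\zeta}h_\eta^{1/2}$, so both terms on the left-hand side are finite and are given by eq.~(\ref{LF}). By eqs.~(\ref{flip}) and (\ref{realize}), the right-hand side is
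\begin{multline*}
\LL\Big(s\,h_\zeta^{1/2}\frac{h_\eta}{1+h_\eta^2}h_\zeta^{1/2}\Big)\\
=\LL\big(h_\phi^{1/2}w(x)h_\phi^{1/2}/t\big)=\LL(\rho/t).
\end{multline*}
We obtain the identity
\begin{equation}
\LL(\rho/t)=\pi F\Big(\eta+\frac{2}{\pi t}\zeta,\ \eta\Big)-\pi\Tr m.
\label{key}
\end{equation}

On the right-hand side, the cut enters only through the algebra $\M_C\otimes M_n(\mathbb C)$ on which the fidelity is evaluated. Passing to a later cut is a restriction, and so
\begin{equation}
\LL_{C_2}(\rho_{C_2}/t)\ge\LL_{C_1}(\rho_{C_1}/t)\quad\text{for all }t>0.
\label{Lmono}
\end{equation}

A general $\mu$ is a weak limit of measures with finitely many atoms. The corresponding densities $w_n$ converge pointwise to $w$, and hence in $L^1$ by Scheff\'e's lemma. Then $\sqrt{w_n}\to\sqrt w$ in $L^2$, the states converge in norm, and $\tau|\rho_n-\rho|\to0$ on each cut. By eq.~(\ref{lip}), inequality~(\ref{Lmono}) holds for every admissible $w$.

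The entropy is recovered from the elementary integral
\[
-r\log r=\int_0^\infty\Big[\log\Big(1+\frac rt\Big)-r\log\Big(1+\frac1t\Big)\Big]\ud t.
\]
The integrand is nonnegative for $r\le1$ and nonpositive for $r\ge1$. We apply Tonelli's theorem to these two parts of the spectrum of $\rho$. The first part contributes a finite amount, as shown above eq.~(\ref{Srel}), so
\begin{equation}
S=\int_0^\infty\big[\LL(\rho/t)-\log(1+1/t)\big]\,\ud t.
\label{Sint}
\end{equation}

The R\'enyi entropies $S^{(\alpha)}=(1-\alpha)^{-1}\log\tau(\rho^\alpha)$ are treated in the same way. By scaling, $\tau(\rho^\alpha)$ is a positive constant, depending only on $\alpha$, times
\begin{align*}
&\int_0^\infty\LL(\rho/t)\,t^{\alpha-1}\,\ud t,&&0<\alpha<1,\\
&\int_0^\infty\big[t^{-1}-\LL(\rho/t)\big]\,t^{\alpha-1}\,\ud t,&&1<\alpha<2.
\end{align*}
Monotone convergence also gives $\tau(\rho^2)$ as the limit of $2t^2[t^{-1}-\LL(\rho/t)]$ for $t\to\infty$. Inserting eq.~(\ref{Lmono}) into these formulas proves the GSL.

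\medskip
\noindent\textbf{Theorem 1.} \emph{Assume (i)--(iii) and let $w$ be admissible. For every normal state of the fields and any cut $C_2$ nowhere to the past of $C_1$,}
\begin{equation}
S_{C_2}\ge S_{C_1}.
\label{gsl}
\end{equation}
\emph{Likewise $S^{(\alpha)}_{C_2}\ge S^{(\alpha)}_{C_1}$ for $0<\alpha\le2$. Infinite values are allowed.}
\medskip

For $w=1/(\pi\cosh x)$ we have $n=1$ and $S_w=\log2\pi$. Equations~(\ref{key}) and (\ref{Sint}) then give the exact entropy in closed form,
\begin{equation}
S_C=\log2\pi-2\int_0^\infty\frac{\sqrt{1+s}-F_C(\omega+s\phi,\omega)}{s^2}\,\ud s,
\label{closed}
\end{equation}
where $F_C$ is the fidelity on $\M_C$.

The semiclassical law is a limit of theorem 1. The densities $w_\gamma=\gamma/(\pi\cosh\gamma x)$ with $0<\gamma\le1$ have positive real part on $\Sigma$, so they are admissible. The algebra $\Mh$ is contained in $\M\otimes B(L^2(\mathbb R))$, and it contains the dressed copy of $\M$. Monotonicity of relative entropy \cite{OP} gives
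\[
S(\phi_\gamma|\omega)\le S(\hat\phi|\hat\omega)\le S(\phi|\omega),
\]
where $\phi_\gamma$ is the average of $\phi$ along the modular flow, weighted by the distribution of $p$. As $\gamma\to0$, $\phi_\gamma$ tends to $\phi$ in norm. Lower semicontinuity then yields $S(\hat\phi|\hat\omega)\to S(\phi|\omega)$. In this limit eq.~(\ref{gsl}) becomes the decrease of the relative entropy of the fields, which is the GSL of refs.~\cite{Wall,FS}.

We now turn to the converse. It needs one more hypothesis, which expresses that the horizon has null translations of positive energy \cite{SV,Wall,FS}.

(\emph{iv}) There is a family of cuts, labeled by $a\in\mathbb R$, with $\M_a=e^{\ui aP}\M_0e^{-\ui aP}$ decreasing in $a$. Here $P\ge0$, $P\Omega=0$ and $P\neq0$.

Write $K=K_0$. Covariance and Borchers' theorem \cite{Borchers} give
\begin{equation}
K_a=e^{\ui aP}Ke^{-\ui aP},\qquad e^{\ui tK}Pe^{-\ui tK}=e^{2\pi t}P.
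\label{borchers}
\end{equation}
Fix two cuts of the family, which we may label $0$ and $a>0$, and let $w$ be any density allowed by (\emph{iii}). Since $\M_0'\subset\M_a'$, the expansion~(\ref{second}) applies on both cuts to any state~(\ref{pert}) with $b'\in\M_0'$. If the GSL holds for these states to order $\epsilon^2$, then
\begin{equation}
\langle b'\Omega|R(K_a)\,b'\Omega\rangle\le\langle b'\Omega|R(K)\,b'\Omega\rangle.
\label{hess}
\end{equation}
We draw the consequences of this inequality in three steps.

First, we turn it into an inequality between bounded operators. Adding a real constant to $b'$ changes both sides equally, since $K\Omega=K_a\Omega=0$. For self-adjoint $b_1',b_2'\in\M_0'$, the vectors $\xi_i=b_i'\Omega$ obey $e^{K/2}\xi_i=J\xi_i$. Also, $J$ commutes with the real even function $\Gamma(K)$. Therefore
\begin{multline*}
\langle\xi_1|R(K)\xi_2\rangle=\langle\xi_1|J\Gamma(K)\xi_2\rangle\\
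=\langle\Gamma(K)\xi_2|J\xi_1\rangle=\langle\xi_2|R(K)\xi_1\rangle,
\end{multline*}
and the same holds for $K_a$. The cross terms cancel for $b'=b_1'+\ui b_2'$, so eq.~(\ref{hess}) holds on all of $\M_0'\Omega$.

This space is a core for $e^{K/2}$. Since $0\le R(\nu)\le e^{\nu/2}$, it is a form core for $R(K)$, and $R(K_a)\le R(K)$ as closed forms. Inversion reverses the order. The bounded function $k=1-(1+R)^{-1}$ thus obeys
\begin{equation}
e^{\ui aP}k(K)e^{-\ui aP}\le k(K).
\label{kineq}
\end{equation}
Conjugating with $e^{\ui tK}$ and using eq.~(\ref{borchers}) extends this from one value of $a$ to all $a>0$.

Second, we show that $\Gamma$ is analytic. Differentiating eq.~(\ref{kineq}) at $a=0$ gives
\begin{equation}
\im\langle P\psi|k(K)\psi\rangle\ge0
\label{comm}
\end{equation}
for every $\psi$ in the domain of $P$. By eq.~(\ref{borchers}) and the Stone--von Neumann theorem, $(\ker P)^\perp$ contains a reducing subspace $L^2(\mathbb R,\ud\theta)$ on which $P=e^{2\pi\theta}$ and $K=-\ui\,\ud/\ud\theta$. After a Fourier transform, $K$ is multiplication by $\nu$, and $P$ acts on Gaussians by $(P\psi)(\nu)=\psi(\nu+2\pi\ui)$.

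Let $g_\delta$ be the centered normal density of width $\delta$, and for $\nu_0\in\mathbb R$ choose the Gaussian $\psi(\nu)=g_\delta^{1/2}(\nu-\nu_0-\ui\pi)$. Then
\[
\langle P\psi|k(K)\psi\rangle=(k*g_\delta)(\nu_0+\ui\pi).
\]
The convolution $k*g_\delta$ is entire, bounded on horizontal strips, and real on the real axis. By eq.~(\ref{comm}) and the maximum principle, its imaginary part is nonnegative for $0\le\im\nu\le\pi$.

L\"owner's theorem \cite{Donoghue} states that a real function on $(0,\infty)$ is operator monotone exactly when it extends analytically to $\mathbb C\setminus(-\infty,0]$ with nonnegative imaginary part in the upper half-plane. Hence $y\mapsto(k*g_\delta)(\log y)$ is operator monotone, and so is its pointwise limit $k(\log y)$ as $\delta\to0$. By the same theorem $k$ is analytic for $|\im\nu|<\pi$. It is not constant, since $k(0)=1/2$ and $k(-\infty)=0$, so it takes no real value off the real axis. In particular it never equals $1$. It follows that $\Gamma=e^{-\nu/2}k/(1-k)$ is analytic for $|\im\nu|<\pi$.

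Third, we pass from $\Gamma$ to $w$. By eq.~(\ref{Gamma}), $\Gamma$ is the characteristic function of the probability density $\int\beta(t)|\tilde f_t(p)|^2\ud t$, where the tilde denotes the unitary Fourier transform. If a characteristic function is analytic for $|\im\nu|<\pi$, its distribution has finite exponential moments of every order smaller than $\pi$ in modulus (theorem 7.1.1 of ref.~\cite{Lukacs}). Thus
\begin{equation}
\int\ud t\,\beta(t)\int\ud p\,e^{-2yp}|\tilde f_t(p)|^2<\infty,\quad|y|<\frac\pi2.
\label{moments}
\end{equation}
For almost every $t$, the inverse Fourier integral therefore extends $f_t$ analytically to $\Sigma$. After a change on a null set, $w$ extends too, as $w(z)=f_t(z)\overline{f_t(\bar z)}$.

This extension has no zeros. Take one such $t\ne0$. On a real interval where $w>0$ we have $f_t=w^{1/2+\ui t}e^{-\ui tx}$, and so
\[
f_t'/f_t=(\tfrac12+\ui t)\,w'/w-\ui t
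\]
as meromorphic functions on $\Sigma$. At a zero of $w$ the right-hand side would have a nonreal residue, while the residues of the left-hand side are integers.

We may therefore define $\arg w$ continuously on $\Sigma$, vanishing on the real axis. With $z=x+\ui y$,
\[
|f_t(z)|^2=|w(z)|\,e^{-2t[\arg w(z)-y]}.
\]
By Plancherel's theorem, eq.~(\ref{moments}) says that the integral of this expression against $\beta(t)\,\ud t\,\ud x$ is finite. Since $\beta(t)\sim2\pi e^{-2\pi|t|}$ for large $|t|$, the $t$ integral converges only where $|\arg w-y|<\pi$. By continuity,
\begin{equation}
|\arg w(x+\ui y)-y|\le\pi\quad\text{on }\Sigma.
\label{nec}
\end{equation}
We used nothing beyond eq.~(\ref{hess}), and have proved the following.

\medskip
\noindent\textbf{Theorem 2.} \emph{Assume (i)--(iv). Suppose that $w$ has no zero-free analytic extension to $\Sigma$ obeying eq.~(\ref{nec}). Then for any $a_1<a_2$ there is a family of vector states of the form~(\ref{pert}) with $S_{a_2}<S_{a_1}$ for all sufficiently small $\epsilon\ne0$.}
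\medskip

Now suppose that both $w(x)$ and $w(-x)$ obey eq.~(\ref{nec}). Reflection reverses the sign of the argument, so the two lower bounds combine into $|\arg w|\le\pi-y$ for $0\le y<\pi/2$. The function $\arg w$ is bounded and harmonic, and it vanishes at $y=0$. The maximum principle on $0\le y\le y_0$ gives
\[
|\arg w(x+\ui y)|\le y\,(\pi-y_0)/y_0 .
\]
Letting $y_0\to\pi/2$ shows that $|\arg w|\le|y|<\pi/2$ on $\Sigma$. Hence $\re w>0$ and $w$ is admissible. Conversely, the reflection of an admissible density is admissible. Since eq.~(\ref{nec}) is unaffected by translations of $w$, theorems 1 and 2 combine into an equivalence.

\medskip
\noindent\textbf{Theorem 3.} \emph{Assume (i)--(iv) and fix $a_1<a_2$. If $w$ is symmetric about some point, then $S_{a_2}\ge S_{a_1}$ for all states of the fields if and only if $w$ is admissible. A general $w$ is admissible if and only if this law holds both for $w(x)$ and for $w(-x)$.}
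\medskip

A Gaussian of variance $\sigma^2$ has $\arg w=-xy/\sigma^2$, which is unbounded. It violates the GSL however large $\sigma$ is. This is consistent with ref.~\cite{FS}, where the limit is taken at a fixed state of the fields, because the violating state may depend on $\sigma$.

The law also fails for every density that vanishes on an interval. An example is $e^x$ restricted to $x<0$, which describes the state of maximum entropy in ref.~\cite{CLPW}.

Finally, take $w\propto(\cosh\gamma x)^{-q}$ with $\gamma,q>0$. It is analytic on $\Sigma$ exactly when $\gamma\le1$, and then $\sup_x|\arg w|=q\gamma|y|$. The GSL holds for it if and only if $\gamma\le1$ and $q\gamma\le1$.

The closest earlier result is that of Faulkner and Speranza \cite{FS}, whose algebras, traces and states we use unchanged. They suggested an approach to the exact law through a conjectured operator-valued weight, which is not needed here. Kirklin \cite{Kirklin} went beyond the semiclassical regime by adding quantum reference frames that locate the cuts. His inequality contains their free energy, which can be negative, so it allows the entropy to decrease. Chandrasekaran and Flanagan \cite{CF} obtained a GSL from a different construction of horizon algebras. Lin and Mondal \cite{LM} derived entropy inequalities for channels on a fixed crossed product, under assumptions on the dynamics. Theorem 1 concerns the exact entropy of the original model and has no additional term.

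Two of the methods have precedents elsewhere. Frenkel \cite{Frenkel} proved the monotonicity of ordinary relative entropy by writing it as an integral of simpler monotone quantities. The link between monotonicity and analytic continuation used for theorem 2 is familiar from Petz's classification of monotone metrics \cite{Petz} and from Kato's work on positive commutators \cite{Kato}.

\section{Discussion}
For an admissible wavefunction, the entropy of the gauge-invariant exterior algebra obeys both a first and a second law. The second law needs no ultraviolet cutoff, no stationarity at the cuts being compared, and no closeness of the fields to equilibrium. Equation~(\ref{closed}) gives a precise form to the information-theoretic reading advocated in ref.~\cite{AC}. The entropy grows because mixtures of the actual state with the vacuum become harder to distinguish from the vacuum as the cut advances.

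The converse shows that the second law constrains the quantum state of the horizon. The density $1/(\pi\cosh x)$ has variance $\pi^2/4$, and variances add under convolution. A symmetric distribution that obeys the GSL for all states of the fields must therefore have standard deviation
\begin{equation}
\Delta x\ge\pi/2,
\end{equation}
with equality only for a translate of that density. In general relativity this reads $\Delta A\ge2\pi G_N$. Large fluctuations alone do not suffice, as the Gaussians show.

A heuristic reason for the violations is that eq.~(\ref{alg}) smears each observable by a boost about the cut. An excitation is smeared less when the cut is closer to it, so a later algebra can resolve it better than an earlier one. The proofs do not rely on this picture.

Several cases remain open. For asymmetric densities we have a sufficient condition and a necessary one, and we have not found the exact criterion. We have not treated a charge that is mixed or initially entangled with the fields, nor the angle-dependent charges of ref.~\cite{KKS}. Lastly, the model~(\ref{alg}) treats back reaction perturbatively about one Killing horizon. It does not describe the finite changes of $\kappa$ contemplated in ref.~\cite{AC}.

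\appendix
\section{Crossed products and Haagerup densities}
This appendix collects the known results used in the main text. The algebra~(\ref{alg}) is the crossed product of $\M$ by the modular group of $\omega$.

Conjugation by $e^{\ui pK}$ sends $\hat a$ to $a$ and $x$ to $x+K$. It turns every $X\in\Mh$ into an operator-valued function $X(x)$. The faithful normal semifinite trace is \cite{Witten}
\[
\tau(X)=\int e^x\langle\Omega|X(x)\Omega\rangle\,\ud x,\qquad X\ge0.
\]
For $b=b^\dagger\in\M$ and bounded nonnegative $g_1,g_2\in L^2(e^x\ud x)$, it follows from $K\Omega=0$ that
\begin{multline}
\tau\big(g_1(x)\,\hat b\,g_2(x)\,\hat b\big)\\
=\int e^xg_1(x)\,\langle b\Omega|g_2(x+K)\,b\Omega\rangle\,\ud x.
\label{twopt}
\end{multline}
Both sides are bounded bilinear forms on $L^2(e^x\ud x)$, the right-hand side because $\langle b\Omega|e^{-K/2}b\Omega\rangle<\infty$. The identity therefore extends to all $g_1,g_2$ in that space.

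The following statements belong to Haagerup's theory of $L^p$ spaces \cite{Terp}. The $\tau$-measurable operators affiliated with $\Mh$ form a $*$-algebra, whose operations are continuous for convergence in measure. Let $\vartheta_s$ be the automorphism that fixes each $\hat a$ and sends $x$ to $x+s$. There is a linear order isomorphism $\phi\mapsto h_\phi$ from the normal functionals on $\M$ onto the measurable operators obeying $\vartheta_s(h)=e^{-s}h$, and $h_\omega=e^{-x}$. With $\|h_\phi\|_1=\|\phi\|$, every such operator satisfies
\begin{equation}
\tau\big(1_{(r,\infty)}(|h|)\big)=\|h\|_1/r,\qquad r>0.
\label{tail}
\end{equation}
For $\M\otimes M_n(\mathbb C)$ the same statements hold in $\Mh\otimes M_n(\mathbb C)$ with the trace $\tau\otimes\Tr$. The functional $\phi\otimes\Tr(m\,\cdot\,)$ has density $h_\phi\otimes m$.

The map $a\Omega\mapsto\hat ah_\omega^{1/2}$ identifies $\mathcal H$ with Haagerup's $L^2$ space. There $J$ is the adjoint, and $\M'$ acts by right multiplication. Consequently the state~(\ref{pert}) has
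\begin{equation}
h_{\phi_\epsilon}=e^{-x/2}(1+\epsilon\hat b)\,e^{-x/2}.
\label{RN}
\end{equation}
The supremum defining the fidelity can be computed from any one pair of representing vectors, by acting on one of them with contractions in the commutant \cite{Alberti}. Applied to the vectors $h_\zeta^{1/2}$ and $h_\eta^{1/2}$, this gives
\begin{equation}
F(\zeta,\eta)=\|h_\zeta^{1/2}h_\eta^{1/2}\|_1.
\label{fid}
\end{equation}

In terms of the relative modular operator, $h_\phi=e^{-\ui pK}e^{-x}\Delta_{\phi|\omega}e^{\ui pK}$. The density matrix~(\ref{rho}) is thus the one obtained in ref.~\cite{JSS} and in eq.~(2.10) of ref.~\cite{FS}. The formula is linear in $\phi$, so it extends from faithful states to all normal states.

\section{The trace of the logarithm}
We use the generalized singular numbers $\lambda_r(T)$, $r>0$, of a measurable operator, with the following properties \cite{FK}. They satisfy $\lambda_r(T^\dagger T)=\lambda_r(TT^\dagger)$, are monotone on positive operators, and do not increase under multiplication by contractions. If $T_n\to T$ in measure, then $\lambda_r(T_n)\to\lambda_r(T)$ for almost every $r$. Finally,
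\[
\LL(X)=\int_0^\infty\log\big(1+\lambda_r(X)\big)\,\ud r.
\]
Equation~(\ref{flip}) and the monotonicity of $\LL$ follow at once.

Equation~(\ref{chain}) expresses the multiplicativity of the Fuglede--Kadison determinant \cite{FuK}. We give a proof that covers the unbounded operators needed here. Put $Y'=(1+X)^{-1/2}Y(1+X)^{-1/2}$. If $X$ and $Y$ are bounded and their supports have finite trace, then
\begin{multline*}
\frac{\ud}{\ud s}\LL(X+sY)=\tau\big((1+X+sY)^{-1}Y\big)\\
=\tau\big((1+sY')^{-1}Y'\big)=\frac{\ud}{\ud s}\LL(sY').
\end{multline*}
Integration over $0\le s\le1$ gives eq.~(\ref{chain}).

In general, let $X_n=X1_{[1/n,n]}(X)$ and $Y_n=Y1_{[1/n,n]}(Y)$. Their supports have finite trace, because $\LL(X)$ and $\LL(Y)$ are at most $\LL(X+Y)<\infty$. The operators $X_n$, $X_n+Y_n$ and $(1+X_n)^{-1/2}Y_n(1+X_n)^{-1/2}$ converge in measure to $X$, $X+Y$ and $Y'$. The singular numbers of all three are bounded by $\lambda_r(X+Y)$. Dominated convergence extends eq.~(\ref{chain}) to $X$ and $Y$.

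As a consequence, $\LL(X+Y)\le\LL(X)+\tau(Y)$ for positive operators of finite trace. Two density matrices satisfy $\rho'\le\rho+|\rho'-\rho|$, and the same with their roles exchanged. Therefore
\begin{equation}
|\LL(\rho'/t)-\LL(\rho/t)|\le\tau|\rho'-\rho|/t.
\label{lip}
\end{equation}

\begin{thebibliography}{99}
\bibitem{Bek} J. D. Bekenstein, Phys. Rev. D \textbf{9}, 3292 (1974).
\bibitem{Haw} S. W. Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{Wald} R. M. Wald, Phys. Rev. D \textbf{48}, R3427 (1993); V. Iyer and R. M. Wald, Phys. Rev. D \textbf{50}, 846 (1994).
\bibitem{AC} B. Arderucio-Costa, ``Laws of black hole thermodynamics in semiclassical gravity,'' arXiv:1905.10823.
\bibitem{Wall} A. C. Wall, Phys. Rev. D \textbf{85}, 104049 (2012), arXiv:1105.3445.
\bibitem{Sorkin} R. D. Sorkin, Phys. Rev. Lett. \textbf{56}, 1885 (1986).
\bibitem{Witten} E. Witten, ``Gravity and the crossed product,'' JHEP \textbf{10} (2022) 008.
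\bibitem{CPW} V. Chandrasekaran, G. Penington, and E. Witten, JHEP \textbf{04} (2023) 009, arXiv:2209.10454.
\bibitem{JSS} K. Jensen, J. Sorce, and A. J. Speranza, JHEP \textbf{12} (2023) 020, arXiv:2306.01837.
\bibitem{KLS} J. Kudler-Flam, S. Leutheusser, and G. Satishchandran, arXiv:2309.15897.
\bibitem{FS} T. Faulkner and A. J. Speranza, ``Gravitational algebras and the generalized second law,'' JHEP \textbf{11} (2024) 099, arXiv:2405.00847.
\bibitem{Ali} M. Ali and V. Suneeta, arXiv:2307.00241 and arXiv:2404.00718.
\bibitem{NS} M. Nussbaum and A. Szko{\l}a, Ann. Statist. \textbf{37}, 1040 (2009); for semifinite algebras, T. Anastasiadis and G. Androulakis, arXiv:2604.19853.
\bibitem{Kosaki} H. Kosaki, J. Operator Theory \textbf{16}, 335 (1986).
\bibitem{Donoghue} W. F. Donoghue, \emph{Monotone Matrix Functions and Analytic Continuation} (Springer, 1974).
\bibitem{Uhlmann} A. Uhlmann, Rep. Math. Phys. \textbf{9}, 273 (1976).
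\bibitem{OP} M. Ohya and D. Petz, \emph{Quantum Entropy and Its Use} (Springer, 1993).
\bibitem{SV} S. J. Summers and R. Verch, Lett. Math. Phys. \textbf{37}, 145 (1996).
\bibitem{Borchers} H.-J. Borchers, Commun. Math. Phys. \textbf{143}, 315 (1992).
\bibitem{Lukacs} E. Lukacs, \emph{Characteristic Functions}, 2nd ed. (Griffin, 1970).
\bibitem{CLPW} V. Chandrasekaran, R. Longo, G. Penington, and E. Witten, JHEP \textbf{02} (2023) 082.
\bibitem{Kirklin} J. Kirklin, ``Generalised second law beyond the semiclassical regime,'' JHEP \textbf{07} (2025) 192, arXiv:2412.01903.
\bibitem{CF} V. Chandrasekaran and \'E. \'E. Flanagan, ``Subregion algebras in classical and quantum gravity,'' arXiv:2601.07915.
\bibitem{LM} F.-L. Lin and S. Mondal, ``The generalized second law from fluctuation theorems in a quantum reference frame,'' arXiv:2611.29415.
\bibitem{Frenkel} P. E. Frenkel, Quantum \textbf{7}, 1102 (2023).
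\bibitem{Petz} D. Petz, Linear Algebra Appl. \textbf{244}, 81 (1996).
\bibitem{Kato} T. Kato, J. Funct. Anal. \textbf{96}, 117 (1991).
\bibitem{KKS} M. S. Klinger, J. Kudler-Flam, and G. Satishchandran, arXiv:2601.07910.
\bibitem{Terp} M. Terp, \emph{$L^p$ Spaces Associated with von Neumann Algebras} (University of Copenhagen, 1981), chapters I and II; F. Hiai, \emph{Lectures on Selected Topics in von Neumann Algebras} (EMS Press, 2021).
\bibitem{Alberti} P. M. Alberti, Lett. Math. Phys. \textbf{7}, 25 (1983).
\bibitem{FK} T. Fack and H. Kosaki, Pacific J. Math. \textbf{123}, 269 (1986).
\bibitem{FuK} B. Fuglede and R. V. Kadison, Ann. of Math. \textbf{55}, 520 (1952).
\end{thebibliography}

\end{document}
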